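\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\DD}{\mathfrak D}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\nr}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
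\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Klein--Gordon standing waves with delta potentials]
{A complete stability classification of standing waves for a nonlinear Klein--Gordon equation with delta potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Klein--Gordon equation, delta potential, standing waves, orbital instability, degenerate slope}

\begin{abstract}
We decide the orbital stability of every standing wave of the one-dimensional Klein--Gordon equation with a focusing power nonlinearity and the point defect $\gamma\delta u+i\alpha\delta u_t$. There is no restriction on the power $p>1$, on the frequency $\om$, or on the real couplings $(\alpha,\gamma)\neq(0,0)$. All waves with $\gamma-\alpha\om\geq0$ are unstable. When $\gamma-\alpha\om<0$, stability is governed by one explicit function, which has at most two zeros counted with multiplicity. The unstable frequencies in this range form an interval. Waves at simple zeros are unstable, and waves at double zeros, which do occur for some $p>5$, are stable.
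\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide which standing waves of the equation
\begin{equation}\label{eq}
u_{tt}-u_{xx}+m^2u+\gamma\delta u+i\alpha\delta u_t-|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R,
\end{equation}
are orbitally stable. Throughout, $u$ is complex-valued, $m>0$, $p>1$, $(\alpha,\gamma)\in\R^2\setminus\{(0,0)\}$, and $\delta$ is the Dirac mass at $x=0$. The singular terms prescribe the jump $\gamma u(t,0)+i\alpha u_t(t,0)$ of $u_x$ across the origin. A standing wave is a solution $e^{i\om t}\f(x)$ with $\om\in\R$ and $\f\in H^1(\R)\setminus\{0\}$. It feels the defect through the single number
\[
\beta=\beta(\om)=\gamma-\alpha\om .
\]

Without the defect the answer is known. Modulo phase and translations, a wave is stable exactly when $(p-1)m^2/4<\om^2<m^2$. The noncritical frequencies were treated by Shatah \cite{Sh} and by Shatah and Strauss \cite{SS}, whose arguments led to the general theory of Grillakis, Shatah and Strauss \cite{GSS,GSS2}. The critical frequency was treated by Comech and Pelinovsky \cite{CP}, Maeda \cite{Ma} and Wu \cite{Wu}. For the Schr\"odinger equation with a delta potential we refer to \cite{FOO,LFFKS}, and to \cite{TX} for its critical frequency.

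Equation \eqref{eq} was studied by Csobo, Genoud, Ohta and Royer \cite{CGOR}, and Goloshchapova \cite{Go} carried their approach over to star graphs. In \cite{CGOR} the Cauchy problem is solved and the Morse index of the waves is computed. The sign of the slope, that is, of the derivative of the charge with respect to $\om$, is determined there for $p=3$. It is also determined on some frequency intervals for $1<p<5$ and $\alpha\gamma>0$. Four questions remain, which to our knowledge have not been settled since.
\begin{itemize}
\item What is the sign of the slope in general, and how often can it change?
\item What happens when the slope vanishes?
\item When $\beta>0$ and the slope is positive, \cite{CGOR} gives linear instability. Is the wave orbitally unstable?
\item When $\beta=0$ the Hessian has an extra null direction, so the slope condition does not apply. Is the wave stable?
\end{itemize}
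We answer all four.

We regard \eqref{eq} as a system for $U=(u,v)=(u,u_t)$ in the real Hilbert space $\HH=H^1(\R)\times L^2(\R)$. Brackets denote the pairing $\Re\int u\bar w$ and its extensions to dual pairs, and $\nr{\cdot}$ is the norm of $\HH$. The energy and the charge are
\begin{align*}
E(u,v)&=\tfrac12\nr{u'}_{L^2}^2+\tfrac{m^2}2\nr{u}_{L^2}^2+\tfrac12\nr{v}_{L^2}^2+\tfrac\gamma2|u(0)|^2-\tfrac1{p+1}\nr{u}_{L^{p+1}}^{p+1},\\
Q(u,v)&=\Im\int_\R u\bar v\,dx-\tfrac\alpha2|u(0)|^2 .
\end{align*}

\begin{definition}
Let $e^{i\om t}\f$ be a standing wave and $\Phi=(\f,i\om\f)$. For $r>0$ let $\Tc_r$ be the set of $U\in\HH$ with $\inf_\theta\nr{U-e^{i\theta}\Phi}<r$. The wave is \emph{orbitally stable} if, for every $r>0$, all solutions starting close enough to $\Phi$ exist and remain in $\Tc_r$ for all $t\geq0$. It is \emph{orbitally unstable} otherwise.
\end{definition}

Including negative times would change nothing, because of the symmetry $u(t)\mapsto\bar u(-t)$. For $|\om|<m$ we use the notation
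\begin{equation}\label{notation}
\sigma=\frac2{p-1},\quad k=2\sigma-1=\frac{5-p}{p-1},\quad a=\frac\alpha2,\quad
\kappa=\sqrt{m^2-\om^2},\quad s=\frac\om\kappa,\quad z=-\frac\beta{2\kappa}.
\end{equation}
A frequency is \emph{admissible} if $|\om|<m$ and $|z|<1$. It then carries the even profile
\begin{equation}\label{profile}
\f_\om(x)=\Big[\frac{p+1}2\,\kappa^2\sech^2\Big(\frac{\kappa|x|}\sigma+\artanh z\Big)\Big]^{\frac1{p-1}} .
\end{equation}
We put $\Phi_\om=(\f_\om,i\om\f_\om)$ and $q(\om)=Q(\Phi_\om)$. Up to a phase, the only other profiles are the translates of $\f_\om$ when $\beta=0$. The slope $q'(\om)$ is a positive multiple of
\begin{equation}\label{Sigma}
\Sigma(\om)=(ks^2-1)(1-z^2)g(z)+z(s^2+a^2)+2as,\qquad
g(z)=\frac1{(1-z^2)^{\sigma}}\int_z^1(1-t^2)^{\sigma-1}dt .
\end{equation}
On the interval
\[
I=\{\om \text{ admissible}:\beta(\om)<0\}
\]
we show that $\Sigma$ has at most two zeros, counted with multiplicity, and that $\{\Sigma\leq0\}$ is an interval. This rests on sharp enough elementary bounds for $g$ and on a maximum principle for $q'$.

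The dynamical arguments have several sources. In Section~\ref{sec:spec} we find unstable eigenvalues by continuation in the spectral parameter, in the spirit of \cite{RT}. We pass from linear to orbital instability by the classical scheme of \cite{GSS2,SS2,GO}. In Section~\ref{sec:stab} we use a Lyapunov functional of the type introduced in \cite{SS,GSS} and adapted to vanishing slopes by Ohta \cite{Oh} and Maeda \cite{Ma}. We combine it with a modulation of the frequency, as in \cite{Wu}. In particular, Proposition~\ref{prop:A} is the counterpart of Maeda's criterion for a symplectic form containing a delta term. At $\beta=0$ we modulate the position as well, and obtain an instability which need not come from an eigenvalue. Related degenerate instabilities for Schr\"odinger equations appear in \cite{Oh,KO,KPG}.

The outcome, stated in Theorem~\ref{thm:main}, is the following table, which covers every standing wave.
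\[
\begin{array}{|c|c|c|}
\hline
\beta>0 & \text{any slope} & \text{orbitally unstable}\\ \hline
\beta=0 & \text{any slope, any translate} & \text{orbitally unstable}\\ \hline
\beta<0 & \Sigma<0,\ \text{ or }\ \Sigma=0\neq\Sigma' & \text{orbitally unstable}\\ \hline
\beta<0 & \Sigma>0,\ \text{ or }\ \Sigma=0=\Sigma' & \text{orbitally stable}\\ \hline
\end{array}
\]

\section{Hamiltonian structure}\label{sec:ham}

Let $f(u)=|u|^{p-1}u$ and $\Ac(u,v)=(v,u''-m^2u)$, with domain
\[
\DD=\{(u,v)\in H^1\times H^1:\ u\in H^2(\R\setminus\{0\}),\ u'(0^+)-u'(0^-)=\gamma u(0)+i\alpha v(0)\}.
\]
We use the following results of \cite[Sections 2 and 3]{CGOR}. The operator $\Ac$ generates a $C^0$-group on $\HH$. For each datum in $\HH$, the equation $U_t=\Ac U+(0,f(u))$ has a unique maximal mild solution. This solution depends continuously on the datum, is global if it stays bounded, conserves $E$ and $Q$, and is a strong solution if the datum is in $\DD$. By uniqueness, even data give even solutions.

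Define $\Jc:\HH\to\HH^*$ by $\Jc(u,v)=(-i\alpha\delta u-v,u)$, so that $Q'(U)=-i\Jc U$. Every mild solution satisfies
\begin{equation}\label{ham}
u\in C^1_tL^2,\quad u_t=v,\qquad \Jc U\in C^1_t\HH^*,\quad \frac d{dt}\Jc U=E'(U).
\end{equation}
Indeed, the integrated identities hold for strong solutions and extend by density of $\DD$.

The functional $L_\om=E+\om Q$ is of class $C^2$, and completing the square gives
\begin{equation}\label{square}
\begin{gathered}
L_\om(u,v)=S_\om(u)+\tfrac12\nr{v-i\om u}_{L^2}^2,\\
S_\om(u)=\tfrac12\nr{u'}_{L^2}^2+\tfrac{m^2-\om^2}2\nr{u}_{L^2}^2+\tfrac\beta2|u(0)|^2-\tfrac1{p+1}\nr{u}_{L^{p+1}}^{p+1}.
\end{gathered}
\end{equation}
The profiles of standing waves are the nonzero critical points of $S_\om$.

\begin{lemma}\label{lem:profiles}
Standing waves exist only at admissible frequencies. Up to a constant phase, the profile is $\f_\om$ if $\beta\neq0$, and is $\f_\om(\cdot-y)$ for some $y\in\R$ if $\beta=0$.
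\end{lemma}

\begin{proof}
On each half-line a profile $\f$ belongs to $H^2$, so the two first integrals of the equation vanish:
\[
\Im(\f'\bar\f)=0,\qquad |\f'|^2=(m^2-\om^2)|\f|^2-\tfrac2{p+1}|\f|^{p+1}.
\]
A zero of $\f$ would therefore force $\f\equiv0$. Hence $|\om|<m$ and the phase is constant. We may assume $\f>0$, and on each half-line $\f$ is then a translate of the $\sech$ soliton. By continuity of $\f$, we have $\f'(0^+)=\pm\f'(0^-)$. With the minus sign, $\f$ is even, and the jump condition $2\f'(0^+)=\beta\f(0)$ gives $|z|<1$ and \eqref{profile}. With the plus sign, $\beta=0$ and $\f$ is a single translate.
\end{proof}

For a positive profile $\f$, consider the symmetric operators from $H^1(\R,\R)$ to $H^{-1}(\R,\R)$
\[
L^+=-\partial_x^2+\kappa^2+\beta\delta-p\f^{p-1},\qquad
L^-=-\partial_x^2+\kappa^2+\beta\delta-\f^{p-1},\qquad B=2\om+\alpha\delta .
\]
Then $S_\om''(\f)(w_1+iw_2)=L^+w_1+iL^-w_2$ and $L^+\f=-(p-1)\f^p$. For $\varsigma>0$ we have
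\begin{equation}\label{nehari}
S_\om(\varsigma\f)=\Big(\frac{\varsigma^2}2-\frac{\varsigma^{p+1}}{p+1}\Big)\nr{\f}_{L^{p+1}}^{p+1}\leq S_\om(\f),
\quad\text{with equality only if }\varsigma=1 .
\end{equation}
Let $d(\om)=S_\om(\f_\om)$. Differentiating the equation for $\f=\f_\om$ gives $L^+\partial_\om\f=B\f$, whence
\begin{equation}\label{q}
d'=q=-\tfrac12\ps{B\f,\f}=\tfrac{p-1}2\ps{\f^p,\partial_\om\f},\qquad
q'=-\nr{\f}_{L^2}^2-\ps{L^+\partial_\om\f,\partial_\om\f}.
\end{equation}
The function $q$ is real analytic on the admissible interval, as formula \eqref{dq} below shows.

\section{Spectral analysis}\label{sec:spec}

In this section $\f$ is a positive profile of frequency $\om$, and $\Phi=(\f,i\om\f)$. We start from the following result, which goes back to \cite{LFFKS}.

\begin{proposition}[{\cite[Section 4.1]{CGOR}}]\label{prop:index}
The operator $L^-$ is nonnegative, with kernel $\R\f$. The Morse index of $L^+$ is $1$ if $\beta\leq0$ and $2$ if $\beta>0$. Its kernel is $\{0\}$ if $\beta\neq0$ and $\R\f'$ if $\beta=0$.
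\end{proposition}

We shall use a standard consequence of weak lower semicontinuity:
\begin{itemize}
\item[(C)] if a quadratic form is the sum of a coercive form and a compact form, and is positive on the nonzero vectors of a closed subspace, then it is coercive on that subspace.
\end{itemize}
This applies to $L^\pm$, which are compact perturbations of $-\partial_x^2+\kappa^2$.

\begin{lemma}\label{lem:coer}
Suppose $\beta\leq0$ and $\f=\f_\om$.
\begin{enumerate}
\item[(i)] If $\ps{\zeta,\f^p}=0$, then $\ps{L^+\zeta,\zeta}\geq0$, with equality only for $\zeta\in\ker L^+$.
\item[(ii)] We have $\ps{S''_\om(\f)w,w}\geq c\nr w_{H^1}^2$ for all $w$ orthogonal in $L^2$ to $\f^p$, $i\f$ and $\ker L^+$.
\item[(iii)] If $q(\om)=0$, then $q'(\om)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ps{L^+\f,\f}<0$, and $\ps{\zeta,\f^p}=0$ means $\ps{L^+\f,\zeta}=0$. Since the index is $1$, this gives $\ps{L^+\zeta,\zeta}\geq0$. In case of equality $L^+\zeta$ is a multiple of $\f^p$, and pairing with $\f$ shows that the multiple is zero. This proves (i), and (ii) follows from (C). Assertion (iii) follows from \eqref{q} and (i) with $\zeta=\partial_\om\f$.
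\end{proof}

If $U=e^{i\om t}(\Phi+V)$ is a solution, then $V=(w,\tilde w)$ is a mild solution of
\[
V_t=\Bc V+\mathcal N(V),\qquad \Bc V=(\Ac-i\om)V+(0,f'(\f)w).
\]
Here $f'$ is the real differential of $f$ and $\mathcal N(V)=(0,f(\f+w)-f(\f)-f'(\f)w)$. Since $H^1\subset L^\infty$,
\begin{equation}\label{N}
\nr{\mathcal N(V)}\leq C\nr V^{1+\vartheta}\quad\text{for }\nr V\leq1,\qquad\vartheta=\min\{1,p-1\}.
\end{equation}

\begin{proposition}\label{prop:eig}
Suppose that some $\zeta\in H^1(\R,\R)$ satisfies $\ps{L^+\zeta,\zeta}<0$ and $\ps{B\f,\zeta}=0$. Then $\Bc$ has a positive eigenvalue.
\end{proposition}

\begin{proof}
For $\lambda>0$ the operator $L^-+\lambda^2$ is coercive, and we set
\[
T(\lambda)=L^++\lambda^2+\lambda^2B(L^-+\lambda^2)^{-1}B .
\]
This operator is symmetric and norm continuous in $\lambda$. It is coercive plus compact, and it is coercive for large $\lambda$.

The function $\zeta_\lambda=(L^-+\lambda^2)^{-1}B\zeta$ satisfies $\lambda^2\ps{\zeta_\lambda,\f}=\ps{B\zeta,\f}=0$. As $L^-$ is coercive on $\f^\perp$, it stays bounded in $H^1$ as $\lambda\to0$. Thus $\ps{T(\lambda)\zeta,\zeta}<0$ for small $\lambda$. By continuity, there is $\lambda>0$ for which the infimum of the form of $T(\lambda)$ on the unit sphere of $H^1$ is zero. By (C), $T(\lambda)w_1=0$ for some $w_1\neq0$.

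Put $w_2=-\lambda(L^-+\lambda^2)^{-1}Bw_1$ and $w=w_1+iw_2$. Then
\[
L^+w_1+iL^-w_2+\lambda^2w+i\lambda Bw=0 .
\]
This says that $V=(w,(\lambda+i\om)w)$ belongs to $\DD$ and that $\Bc V=\lambda V$.
\end{proof}

\begin{proposition}\label{prop:nonlin}
If $\Bc$ has a positive eigenvalue, then the wave is orbitally unstable.
\end{proposition}

\begin{proof}
For a large constant $\Lambda$, the quadratic form
\[
\nr{u'}_{L^2}^2+m^2\nr u_{L^2}^2+\gamma|u(0)|^2+\Lambda\int_{-1}^1|u|^2dx+\nr v_{L^2}^2
\]
defines an equivalent Hilbert norm on $\HH$. Let $\Bc_0U=(\Ac-i\om)U-(0,\Lambda\mathbf 1_{[-1,1]}u)$. An integration by parts shows that the group generated by $\Bc_0$ preserves this norm, and $\Bc-\Bc_0$ is compact on $\HH$.

We now use two facts from \cite[Section IV.2]{EN}. A compact perturbation of the generator does not change the essential growth bound. If the growth bound exceeds the essential growth bound, then it is the real part of an eigenvalue of the complexified generator. Hence the growth bound $\lambda_*>0$ of $e^{t\Bc}$ is the real part of an eigenvalue, and
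\[
\nr{e^{t\Bc}V}\leq Ce^{(1+\vartheta/2)\lambda_*t}\nr V\qquad(t\geq0).
\]
Let $\Ec$ be the invariant real space spanned by the real and imaginary parts of a corresponding eigenvector. Fix a unit vector $V_0\in\Ec$. Then $C_0^{-1}e^{\lambda_*t}\leq\nr{e^{t\Bc}V_0}\leq C_0e^{\lambda_*t}$. Also $i\Phi\notin\Ec$, since $\Bc(i\Phi)=0$.

Take $V(0)=\varepsilon V_0$. As long as $\nr{V(t)}\leq2C_0\varepsilon e^{\lambda_*t}\leq1$, Duhamel's formula and \eqref{N} give
\[
\nr{V(t)-\varepsilon e^{t\Bc}V_0}\leq C(\varepsilon e^{\lambda_*t})^{1+\vartheta}.
\]
Fix a small $r>0$, independent of $\varepsilon$. By a continuity argument this estimate holds until the time $T$ defined by $\varepsilon e^{\lambda_*T}=r$. At that time $\nr{V(T)}\leq2C_0r$, and the distance from $V(T)$ to $\R i\Phi$ is at least $cr$, with $c$ independent of $r$. The point $e^{i\theta}\Phi$ closest to $\Phi+V(T)$ has $\theta=O(r)$, so it equals $\Phi+i\theta\Phi+O(r^2)$. Thus $U(T)\notin\Tc_{cr/2}$, however small $\varepsilon$ is.
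\end{proof}

\begin{corollary}\label{cor:lin}
The wave is orbitally unstable in each of the following cases:
\begin{enumerate}
\item[(i)] $\beta>0$;
\item[(ii)] $\beta=0$ and $\f=\f_\om(\cdot-y)$ with $y\neq0$;
\item[(iii)] $\f=\f_\om$ and $q(\om)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to find $\zeta$ as in Proposition~\ref{prop:eig}. In case (i), $L^+$ is negative on a plane, and this plane contains a nonzero vector annihilated by $B\f$. In case (ii) we have $\alpha\neq0$, so $\ps{B\f,\f'}=\alpha\f(0)\f'(0)\neq0$. As $L^+\f'=0$, we can take $\zeta=\f+c\f'$ for a suitable $c$. In case (iii), take $\zeta=\f$.
\end{proof}

\section{Stability of standing waves}\label{sec:stab}

\subsection{Modulation}

In the first two subsections we fix an admissible $\om_0$ with $\beta(\om_0)\leq0$ and $q_0:=q(\om_0)\neq0$. We write $\f=\f_{\om_0}$, $\Phi=\Phi_{\om_0}$ and $E_0=E(\Phi)$. For $\om$ near $\om_0$ we put
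\[
\nu=\om-\om_0,\qquad \Delta(\om)=d(\om)-d(\om_0)-\nu q_0=\int_{\om_0}^\om(q-q_0).
\]
Two settings are treated together.
\begin{itemize}
\item[(A)] Either $\beta(\om_0)<0$, or $\beta(\om_0)=0$ and only even solutions are considered. We set $\psi=\f_\om$ and $y=0$.
\item[(B)] $\beta(\om_0)=0$, so that $\alpha\neq0$, and no symmetry is imposed. For small $y\in\R$ we set
\[
\psi(x)=\f_\om(x)\,\frac{\f(x-y)}{\f(x)} .
\]
\end{itemize}
In both settings let $\Psi=(\psi,i\om\psi)$, $R=S_\om'(\psi)$ and $D=S_\om(\psi)$. By \eqref{profile}, all derivatives of $\log\psi$ in $(\om,y)$ are $O(1+|x|)$ and have bounded $x$-derivative. Hence $\psi$ and $\psi^p$ depend smoothly on $(\om,y)$ in $H^1$, and, uniformly in the parameters,
\begin{equation}\label{decay}
|\partial_\om\psi|+|\partial_y\psi|\leq C(1+|x|)\psi,\qquad 0<\psi\leq Ce^{-c|x|}.
\end{equation}

In setting (A) we have $R=0$ and $D=d(\om)$. In setting (B), $\psi$ is an exact profile when $y=0$ and also when $\nu=0$. So $R$ and $\partial_yD=\ps{R,\partial_y\psi}$ vanish on both axes. Moreover
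\[
\partial_\om D(\om_0,y)=-\om_0\nr\f_{L^2}^2-\tfrac\alpha2\f(y)^2,\qquad\text{so}\qquad
\tau:=\partial_\om\partial_y^2D(\om_0,0)=-\alpha\f(0)\f''(0)\neq0 .
\]
As $(\nu,y)\to0$ we obtain
\begin{equation}\label{RD}
\nr R_{H^{-1}}\leq C|\nu y|,\quad \nr{\partial_yR}_{H^{-1}}\leq C|\nu|,\quad
\partial_yD=\nu y(\tau+o(1)),\quad |D-d(\om)|\leq C|\nu|y^2 .
\end{equation}

\begin{lemma}\label{lem:mod}
For small $r$, every $U\in\Tc_r$ can be written as $U=e^{i\theta}(\Psi+W)$, $W=(w,\tilde w)$, where $|\nu|+|y|+\nr W\leq Cr$ and
\begin{equation}\label{orth}
\ps{w,i\psi}=\ps{w,\psi^p}=0,\qquad\text{and, in setting \textup{(B)},}\quad\ps{w,\partial_y\psi}=0 .
\end{equation}
This decomposition satisfies
\begin{equation}\label{energy}
E(U)-E_0+\om(Q(U)-q_0)\geq\Delta(\om)-C|\nu|y^2+c\nr W^2 .
\end{equation}
Along a solution in $\Tc_r$, the parameters are $C^1$ in time and
\begin{equation}\label{speeds}
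|\dot\theta-\om|+|\dot\om|+|\dot y|\leq C\nr W .
\end{equation}
\end{lemma}

\begin{proof}
Insert $w=e^{-i\theta}u-\psi$ in \eqref{orth}. At $u=\f$ and $(\theta,\om,y)=(0,\om_0,0)$, the Jacobian matrix in the parameters is diagonal, by reality and parity. Its entries are $-\nr\f_{L^2}^2$, $-2q_0/(p-1)$ by \eqref{q}, and in setting (B) also $-\nr{\f'}_{L^2}^2$. The implicit function theorem and phase invariance give the decomposition, with parameters depending smoothly on $u\in L^2$. By \eqref{ham} they are $C^1$ in time, and in $L^2$
\[
\dot w=\tilde w-i\om w-i(\dot\theta-\om)(\psi+w)-\dot\om\,\partial_\om\psi-\dot y\,\partial_y\psi .
\]
Differentiating \eqref{orth} gives a linear system for $(\dot\theta-\om,\dot\om,\dot y)$. Its matrix is close to the Jacobian above and its right-hand side is $O(\nr W)$. This proves \eqref{speeds}.

By \eqref{orth}, $w$ lies within $O(r)\nr w_{H^1}$ of the subspace in Lemma~\ref{lem:coer}(ii). Here we use that an even $w$ is orthogonal to $\f'$. Taylor's formula and \eqref{square} then give, for small $r$,
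\[
L_\om(U)\geq D+\ps{R,w}+2c\nr W^2 .
\]
Subtract $L_\om(\Phi)=d(\om_0)+\nu q_0$ and use \eqref{RD} to obtain \eqref{energy}.
\end{proof}

Let $\partial$ stand for $\partial_\om$ in setting (A) and for $\partial_y$ in setting (B). Define
\[
\Gamma=\frac{\partial[Q(\Psi)]}{2Q(\Psi)},\qquad Y=\partial\Psi-\Gamma\Psi,\qquad A=\ps{\Jc W,Y}.
\]
The coefficient $\Gamma$ is chosen so that $\ps{Q'(\Psi),Y}=0$. The functional $A$ is bounded on $\Tc_r$.

\begin{lemma}\label{lem:virial}
Along a solution in $\Tc_r$, $A$ is $C^1$ in time and
\[
\dot A=\begin{cases}
q(\om)-Q(U)+O(\nr W^2)&\text{in setting \textup{(A)}},\\[2pt]
\partial_yD+O\big(|\nu|y^2+|\nu|\,\nr W+\nr W^2\big)&\text{in setting \textup{(B)}}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Since $\Jc(\Psi+W)=e^{-i\theta}\Jc U$ and $Q'=-i\Jc$, equation \eqref{ham} gives
\[
\dot A=\ps{L_\om'(\Psi+W),Y}+(\dot\theta-\om)\ps{Q'(\Psi+W),Y}-\ps{\Jc\dot\Psi,Y}+\ps{\Jc W,\dot Y}.
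\]
The third term vanishes, because both $\dot\Psi$ and $Y$ have a real first component and an imaginary second component. The second and fourth terms are $O(\nr W^2)$, by \eqref{speeds} and the choice of $\Gamma$.

To expand the first term we use the pointwise bound
\[
|f(\psi+w)-f(\psi)-f'(\psi)w|\leq\begin{cases}C|w|^2&\text{if }p\geq2,\\ C\psi^{p-2}|w|^2&\text{if }1<p<2.\end{cases}
\]
For $p<2$, this is Taylor's formula where $|w|\leq\psi/2$. Elsewhere the left-hand side is at most $C|w|^p\leq C\psi^{p-2}|w|^2$. By \eqref{decay}, the first component of $Y$ is $O((1+|x|)\psi)$, and $(1+|x|)\psi^{p-1}$ is bounded. So for every $p>1$,
\[
\dot A=\ps{L_\om'(\Psi),Y}+\ps{L_\om''(\Psi)Y,W}+O(\nr W^2).
\]
By \eqref{square}, $L_\om'(\Psi)=(R,0)$ and $L_\om''(\Psi)\Psi=(R-(p-1)\psi^p,0)$. With \eqref{orth}, this yields
\[
\dot A=\ps{R,\partial\psi}+\ps{L_\om''(\Psi)\partial\Psi,W}-\Gamma\ps{R,\psi+w}+O(\nr W^2).
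\]
In setting (A) we have $R=0$ and $L_\om''(\Phi_\om)\partial_\om\Phi_\om=-Q'(\Phi_\om)$. The claim follows from $Q(U)=q(\om)+\ps{Q'(\Phi_\om),W}+Q(W)$. In setting (B) we have $L_\om''(\Psi)\partial_y\Psi=(\partial_yR,0)$. Moreover $\Gamma=O(|y|)$, because $Q(\Psi)$ is even in $y$. The claim follows from \eqref{RD}.
\end{proof}

\subsection{Stability and instability criteria}

\begin{proposition}\label{prop:A}
Consider setting \textup{(A)}.
\begin{enumerate}
\item[(i)] If $\Delta>0$ in a punctured neighbourhood of $\om_0$, then the wave is orbitally stable. When $\beta(\om_0)=0$, this refers to even perturbations only.
\item[(ii)] If $\Delta$ takes negative values arbitrarily close to $\om_0$, then the wave is orbitally unstable.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $r$ be small and let $U$ be at distance exactly $r$ from the orbit of $\Phi$. Then $r\leq C|\nu|+\nr W$ and $|\nu|\leq Cr$. By \eqref{energy},
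\[
|E(U)-E_0|+m|Q(U)-q_0|\geq c_r
\]
for a constant $c_r>0$. The left-hand side is conserved, and it is less than $c_r$ for data near $\Phi$. The corresponding solutions cannot leave $\Tc_r$, and so they are global.

(ii) Choose $\om_1$ close to $\om_0$ with $\Delta(\om_1)<0$, and let $U(0)=\sqrt{q_0/q(\om_1)}\,\Phi_{\om_1}$. This datum is even and close to $\Phi$, and it has charge $q_0$. By \eqref{nehari},
\[
\varepsilon:=E_0-E(U(0))=L_{\om_1}(\Phi)-L_{\om_1}(U(0))\geq-\Delta(\om_1)>0 .
\]
Suppose that the solution stays in $\Tc_r$ for all $t\geq0$, with $r$ small and fixed. The analytic function $q$ is monotone on each side of $\om_0$ near $\om_0$. So \eqref{energy} gives
\[
\varepsilon+c\nr W^2\leq-\Delta(\om)\leq|\nu|\,|q(\om)-q_0| .
\]
Lemma~\ref{lem:virial} now yields $|\dot A|\geq(1-Cr)|q(\om)-q_0|\geq c\varepsilon$. Since $\dot A$ is continuous, it has constant sign. Hence $A$ is unbounded, a contradiction.
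\end{proof}

\begin{proposition}\label{prop:B}
If $\beta(\om_0)=0$, then the wave is orbitally unstable.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:A}(ii) we may assume that $\Delta\geq0$ near $\om_0$. We work in setting (B). For small $y_1\neq0$, the state $\Phi(\cdot-y_1)$ has charge
\[
q_0+\tfrac\alpha2\big(\f(0)^2-\f(y_1)^2\big)\neq q_0 .
\]
So there is $\varsigma\neq1$, close to $1$, such that $U(0)=\varsigma\Phi(\cdot-y_1)$ has charge $q_0$. As $\beta(\om_0)=0$, the functional $S_{\om_0}$ is translation invariant, and \eqref{nehari} gives $\varepsilon:=E_0-E(U(0))>0$.

Suppose that the solution stays in $\Tc_r$ for all $t\geq0$. By \eqref{energy},
\[
\varepsilon+c\nr W^2\leq C|\nu|y^2 .
\]
The error term in Lemma~\ref{lem:virial} is therefore $O(|\nu|y^2+|\nu|^{3/2}|y|)=O(\sqrt r\,|\nu y|)$. For small $r$, \eqref{RD} gives
\[
|\dot A|\geq\tfrac12|\tau\nu y|\geq c\varepsilon .
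\]
As before, this contradicts the boundedness of $A$.
\end{proof}

\begin{remark}
If $\beta(\om_0)=0$ and $q'(\om_0)>0$, this instability is not caused by an eigenvalue. Indeed, suppose that $\Bc$ had an eigenvalue of positive real part, with associated real space $\Ec$. The linearized flow conserves $\ps{Q'(\Phi),V}$ and $\ps{L_{\om_0}''(\Phi)V,V}$, so both vanish for $V\in\Ec$. Writing $V=c\,\partial_\om\Phi_\om|_{\om_0}+W$ with $\ps{w,\f^p}=0$, we find
\[
0=c^2q'(\om_0)+\ps{L_{\om_0}''(\Phi)W,W}.
\]
By \eqref{square} and Lemma~\ref{lem:coer}(i), $V\in\Span\{i\Phi,\partial_x\Phi\}\subset\ker\Bc$, which is impossible for $V\neq0$.
\end{remark}

\subsection{Slope condition}

We now let $\om$ vary, and use the notation \eqref{notation}--\eqref{Sigma}. Note that $k>-1$, and that $0<z<1$ on $I$. Put
\[
h=\sqrt{1-z^2},\qquad \xi=s+az,\qquad\eta=a+zs,\qquad\mu=1-kzg(z),\qquad c_p=\Big(\frac{p+1}2\Big)^\sigma .
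\]
Then $\kappa\xi=(1+a^2)(\om-\om_c)$, where
\[
\om_c=\frac{\alpha\gamma}{4+\alpha^2}.
\]
Differentiation in $\om$ is governed by
\begin{equation}\label{flow}
\kappa'=-s,\qquad\kappa s'=1+s^2,\qquad\kappa z'=\eta,\qquad h^2\frac{dg}{dz}=(k+1)zg-1 .
\end{equation}
We have $d=\frac{p-1}{2(p+1)}\nr{\f_\om}_{L^{p+1}}^{p+1}$ and $q=-\om\nr{\f_\om}_{L^2}^2-a\f_\om(0)^2$. The substitution $t=\tanh(\kappa x/\sigma+\artanh z)$, followed by one differentiation, gives
\begin{equation}\label{dq}
\begin{gathered}
d=c_p\kappa^{k+2}\int_z^1(1-t^2)^\sigma dt,\qquad q=-c_p\kappa^{k+1}h^{k+1}\big((k+1)sg+a\big),\\
q'=(k+1)c_p\kappa^kh^{k-1}\,\Sigma .
\end{gathered}
\end{equation}
The function $\Sigma$ has the two equivalent expressions
\begin{equation}\label{Sigma2}
\Sigma=(ks^2-1)h^2g+s\eta+a\xi,\qquad z\Sigma=\xi^2-h^2(\mu s^2+zg).
\end{equation}
Differentiating \eqref{Sigma} by means of \eqref{flow}, we get
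\begin{equation}\label{dSigma}
\kappa\Sigma'=2(1+s^2)N+\eta M,\qquad N=\eta+kh^2gs,\quad M=a^2+\mu+zg-(k-1)\mu s^2 .
\end{equation}
We also record that
\begin{equation}\label{lin}
za=\xi-s,\qquad z\eta=\xi-h^2s,\qquad zN=\xi-h^2\mu s .
\end{equation}

\begin{lemma}\label{lem:g}
Let $0<z<1$. Then $0<zg<\mu$. If $k>0$, then also
\[
\frac1{(1+\sqrt k\,z)^2}<\mu<\frac1{1+kz^2},\qquad\frac zg<1+kz^2 .
\]
\end{lemma}

\begin{proof}
For a function $\phi$ of class $C^1$ on $(0,1]$, let $P\phi=h^2\frac{d\phi}{dz}-(k+1)z\phi+1$. Then
\[
\frac d{dz}\big[h^{k+1}(\phi-g)\big]=h^{k-1}P\phi,
\]
and the bracket tends to $0$ as $z\to1$. So $P\phi<0$ on $(0,1)$ implies $g<\phi$, and $P\phi>0$ implies $g>\phi$. With $\ell=\sqrt k\,z$ in the last line, we compute
\begin{align*}
\phi&=\frac1{(k+1)z},& P\phi&=-\frac{h^2}{(k+1)z^2}<0,\\
\phi&=\frac z{1+kz^2},& P\phi&=\frac{2h^2}{(1+kz^2)^2}>0,\\
\phi&=\frac{2+\ell}{\sqrt k\,(1+\ell)^2},& P\phi&=-\frac{2h^2}{(1+\ell)^3}-\frac{2z^2}{\ell(1+\ell)^2}<0 .
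\end{align*}
The three resulting bounds on $g$ are the stated inequalities.
\end{proof}

In particular, \eqref{Sigma2} shows that $\Sigma(\om_c)<0$ whenever $\om_c\in I$.

\begin{lemma}\label{lem:simple}
Suppose that $p\leq5$ or $\gamma\leq0$. At every zero $\om\in I$ of $\Sigma$, we have $(\om-\om_c)\Sigma'(\om)>0$.
\end{lemma}

\begin{proof}
At such a zero,
\begin{equation}\label{zero}
\xi^2=h^2(\mu s^2+zg)>0 .
\end{equation}
The change $(s,a)\mapsto(-s,-a)$ preserves $\Sigma$ and $as$, and it reverses the signs of $\xi$ and of the right-hand side of \eqref{dSigma}. So we assume $\xi>0$ and prove that $\Sigma'>0$.

\smallskip\noindent\emph{The case $k\leq0$.} Here $\mu\geq1$, so $M>0$. Also $\xi>h|s|$, so $\eta>0$ by \eqref{lin}. It remains to show that $N>0$. This is clear if $k=0$ or $s\leq0$. Suppose that $k<0$ and $s>0$. Then $\gamma\leq0$, which means that $as\leq z$. The first formula in \eqref{Sigma2} gives
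\[
(1-ks^2)N=\eta+kas\xi .
\]
This is positive if $a\leq0$. It is also positive if $a>0$, because then $as\xi\leq z\xi<\eta$ and $k>-1$.

\smallskip\noindent\emph{The case $k>0$.} Let $\rho=\sqrt\mu\in(0,1)$. By \eqref{zero} we have $\xi>h\rho|s|$, and hence $N>0$ by \eqref{lin}. There are three possibilities.

(a) Suppose $s\leq0$. Then $\eta>0$ and $za>|s|$. By Lemma~\ref{lem:g}, $a^2\geq s^2/z^2\geq k\mu s^2$. So $M>0$, and $\Sigma'>0$.

(b) Suppose $s>0$ and $\eta\geq0$. Then $N>\eta$, so
\[
\kappa\Sigma'>\eta(2+2s^2+M)\geq\eta\big[2-\big((k-1)\mu-2\big)s^2\big].
\]
It suffices to show that the bracket is nonnegative, and we may assume $(k-1)\mu>2$. Lemma~\ref{lem:g} then gives
\[
\frac zg<1+kz^2<\frac1\mu<\frac k2 .
\]
The condition $\eta\geq0$ means $\xi\geq h^2s$, which by \eqref{zero} amounts to $(k-z/g)s^2\leq1$. Hence $ks^2<2$. As $(k-1)\mu-2<k$, the bracket is positive.

(c) Suppose $s>0$ and $\eta<0$. Then $h\rho s<\xi<h^2s$, and \eqref{lin} gives
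\[
zN>h\rho(1-h\rho)s,\qquad 0<-z\eta<h(h-\rho)s,\qquad z|a|<(1-h\rho)s .
\]
By Lemma~\ref{lem:g}, $\mu+zg<2\rho^2$ and $k\mu z^2>(1-\rho)^2$. Therefore
\[
M<2\rho^2+s^2\Big[\frac{(1-h\rho)^2-(1-\rho)^2}{1-h^2}+\rho^2\Big]=2\rho^2+\frac{2\rho s^2}{1+h}<2\rho(1+s^2).
\]
Inserting these bounds in \eqref{dSigma}, we obtain
\[
z\kappa\Sigma'>2(1+s^2)sh\rho\big[(1-h\rho)-(h-\rho)\big]=2(1+s^2)sh\rho(1-h)(1+\rho)>0 .\qedhere
\]
\end{proof}

In the remaining range the zeros need not be simple, and we use a maximum principle instead.

\begin{lemma}\label{lem:max}
Suppose that $p>5$ and $\gamma>0$. If $\om\in I$, $q'(\om)\geq0$ and $q''(\om)=0$, then $q'''(\om)>0$.
\end{lemma}

\begin{proof}
Consider the polynomials in $\om$
\[
b=a\om-\tfrac\gamma2,\quad F=\kappa^2-b^2,\quad G=(1+a^2)F,\quad\chi=\om+ab,\quad\ell=a\kappa^2+b\om=am^2-\tfrac\gamma2\om .
\]
On $I$ we have $b>0$ and $F>0$. Expanding both sides shows that
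\begin{equation}\label{ellchi}
\ell\chi=b(G+\chi^2)+\tfrac\gamma2F,\qquad\text{and so}\qquad\ell\chi>\tfrac\gamma2F>0 .
\end{equation}
The formula for $d$ in \eqref{dq} gives $\kappa^2d'+(k+2)\om d=-c_p\ell F^\sigma$. Differentiating three times,
\begin{equation}\label{ode}
\kappa^2q'''+(k-4)\om q''+3kq'=-c_p(\ell F^\sigma)''' .
\end{equation}
Since $F'=-2\chi$ and $\chi'=1+a^2$, we have
\[
(F^\sigma)''=-2\sigma F^{\sigma-2}\big(G+(1-k)\chi^2\big),\qquad
(F^\sigma)'''=-2\sigma(1-k)F^{\sigma-3}\chi\big(3G+(3-k)\chi^2\big).
\]
Consequently
\[
-(\ell F^\sigma)'''=2\sigma F^{\sigma-3}\Big[\ell\chi\,(1-k)\big(3G+(3-k)\chi^2\big)-\tfrac\gamma2F\cdot3\big(G+(1-k)\chi^2\big)\Big].
\]
As $k<0$, we have $(1-k)(3G+(3-k)\chi^2)\geq3(G+(1-k)\chi^2)$. By \eqref{ellchi}, the right-hand side of \eqref{ode} is thus positive. The lemma follows, because $3kq'(\om)\leq0$.
\end{proof}

\begin{proposition}\label{prop:slope}
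The function $\Sigma$ has at most two zeros in $I$, counted with multiplicity, and the set $\{\om\in I:\Sigma(\om)\leq0\}$ is an interval, possibly empty. A double zero requires $p>5$ and $\gamma>0$. If there is one, then $\Sigma>0$ on the rest of $I$.
\end{proposition}

\begin{proof}
Under the hypotheses of Lemma~\ref{lem:simple}, all zeros are simple and differ from $\om_c$. The function $\Sigma$ decreases through those on the left of $\om_c$ and increases through those on the right. So there is at most one on each side, and the claims follow.

Under the hypotheses of Lemma~\ref{lem:max}, $q'$ has no nonnegative local maximum in $I$. Hence $q'<0$ strictly between any two points at which $q'\leq0$. A multiple zero of $q'$ satisfies $q'''>0$. It is therefore exactly double, and $q'>0$ on both sides of it, so no other point can have $q'\leq0$. By \eqref{dq}, $\Sigma$ has the same sign and the same zeros as $q'$, with the same multiplicities.
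\end{proof}

\subsection{Classification}

We can now prove the result announced in the introduction.

\begin{theorem}\label{thm:main}
Let $m>0$, $p>1$ and $(\alpha,\gamma)\in\R^2\setminus\{(0,0)\}$. A standing wave of \eqref{eq} with frequency $\om$ is orbitally stable if and only if $\gamma-\alpha\om<0$ and
\[
\Sigma(\om)>0\qquad\text{or}\qquad\Sigma(\om)=\Sigma'(\om)=0 .
\]
The second alternative requires $p>5$ and $\gamma>0$. The set $\Sc$ of stable frequencies is obtained from $I$ by removing one interval, possibly empty, namely the closure in $I$ of $\{\om\in I:\Sigma(\om)<0\}$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:profiles} lists all the waves. By Corollary~\ref{cor:lin}, those with $\beta>0$, the nontrivial translates, and those with profile $\f_\om$ and $q(\om)=0$ are unstable. By Proposition~\ref{prop:B}, so are the remaining waves with $\beta=0$.

Let $\om_0\in I$. If $q(\om_0)=0$, then $\Sigma(\om_0)<0$ by Lemma~\ref{lem:coer}(iii), so the instability just noted agrees with the statement. Assume that $q(\om_0)\neq0$, and recall that $\Delta''=q'$ and $\Delta(\om_0)=\Delta'(\om_0)=0$.

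If $\Sigma(\om_0)>0$, or if $\om_0$ is a double zero, then $q'>0$ in a punctured neighbourhood of $\om_0$, by Proposition~\ref{prop:slope}. The same then holds for $\Delta$, and the wave is stable by Proposition~\ref{prop:A}(i). If $\Sigma(\om_0)<0$, or if $\om_0$ is a simple zero, then $\Delta<0$ on at least one side of $\om_0$. The wave is then unstable by Proposition~\ref{prop:A}(ii). The last two assertions follow from Proposition~\ref{prop:slope}.
\end{proof}

The number of thresholds can usually be read off from the parameters. Complex conjugation changes $(\alpha,\om)$ into $(-\alpha,-\om)$, so we may assume $\alpha\geq0$. When $\gamma^2<(4+\alpha^2)m^2$, the admissible interval has the endpoints
\[
\om_\pm=\om_c\pm\frac{2\sqrt{(4+\alpha^2)m^2-\gamma^2}}{4+\alpha^2}.
\]

\begin{corollary}
Let $\alpha\geq0$ and $p>1$. Stable standing waves exist if and only if $-m\sqrt{4+\alpha^2}<\gamma<\alpha m$. In this range the following hold, where $\om_1$ and $\om_2$ denote simple zeros of $\Sigma$ in $I$.
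\begin{enumerate}
\item[(i)] If $\gamma<-\alpha m$, then $\Sc=(\om_-,\om_1)\cup(\om_2,\om_+)$ with $\om_1<\om_c<\om_2$.
\item[(ii)] If $|\gamma|<\alpha m$, let $s_*=\gamma/\sqrt{\alpha^2m^2-\gamma^2}$ and $\Sigma_*=(ks_*^2-1)g(0)+\alpha s_*$. Then
\[
\Sc=\begin{cases}
(\om_2,\om_+)&\text{if }\Sigma_*<0,\\
(\gamma/\alpha,\om_1)\cup(\om_2,\om_+)&\text{if }\Sigma_*>0\text{ and }\gamma<0,\\
(\gamma/\alpha,\om_+)&\text{if }\Sigma_*>0,\ \gamma>0\text{ and }p\leq5 .
\end{cases}
\]
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\om\in I$ exactly when $|\om|<m$ and $\alpha\om-2\kappa<\gamma<\alpha\om$. So the stated range of $\gamma$ is the condition $I\neq\emptyset$. In this range $\om_+$ is the right endpoint of $I$, and there $z\to1$ while $\kappa$ has a positive limit. By \eqref{Sigma}, $\Sigma$ tends to the value of $\xi^2$ at $\om_+$, which is positive. Hence $\Sc\neq\emptyset$.

In case (i), $I=(\om_-,\om_+)$, the same argument applies at $\om_-$, and $\Sigma(\om_c)<0$. In case (ii), $I=(\gamma/\alpha,\om_+)$ and $\Sigma(\gamma/\alpha)=\Sigma_*$. Moreover $\om_c\in I$ if $\gamma<0$, while $\om_c<\gamma/\alpha$ if $\gamma>0$. The conclusions follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:simple}.
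\end{proof}

\begin{remark}
Stable waves with zero slope do exist, at least for every $5<p\leq7$. Any triple $(s,z,a)\in\R\times(0,1)\times\R$ comes from some $(\om,\gamma,\alpha)$ with $\om\in I$. Choose
\[
a=\frac{h\sqrt{\mu s^2+zg}-s}z,
\]
so that $\Sigma=0$. The right-hand side of \eqref{dSigma} becomes a continuous function of $(s,z)\in\R\times(0,1)$, which is positive at $s=0$. If $s>0$ is fixed and $z\to0$, then $a\to g(0)(1-ks^2)/(2s)$. The limit of the right-hand side of \eqref{dSigma} is then
\[
\tfrac12|k|g(0)\Big(\tfrac14k^2g(0)^2+|k|-1\Big)s^3+O(s)\qquad\text{as }s\to+\infty .
\]
This is negative for large $s$, since $|k|\leq1/3$ and $g(0)\leq1/\sigma\leq3$. So $\Sigma=\Sigma'=0$ for some choice of the parameters.
\end{remark}

\begin{remark}
The stability assertions in the last theorem of the arXiv version of \cite{CGOR} must be read with the additional condition $\beta<0$. For example, $m=1$, $p=3$, $\alpha=0.9$, $\gamma=1$ and $\om=0.8$ satisfy the hypotheses for stability in its part (i). But $\beta>0$ for these values, so the wave is unstable.
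\end{remark}

\end{document}
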